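\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\noindent\emph{Proof of Claim.}}{\hfill$\blacksquare$\medskip}

\newcommand{\lhom}[1]{\textup{\textsc{LHom}}$(#1)$}
\newcommand{\homo}[1]{\textup{\textsc{Hom}}$(#1)$}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Cg}{\mathcal{C}_g}
\newcommand{\eps}{\varepsilon}
\newcommand{\ctw}{\operatorname{ctw}}
\newcommand{\fvs}{\operatorname{fvs}}
\newcommand{\mim}{\mathit{mim}}

\title{A short proof of the lower bounds for list homomorphisms:\\ feedback vertex set and cutwidth}
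\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed graph $H$, the problem \lhom{H} asks whether a given graph $G$ has a homomorphism to $H$ that sends every vertex into a prescribed list. Piecyk and Rz\k{a}\.zewski [STACS 2021] proved that, in all NP-hard cases, the SETH excludes running time $\Oh^*((\mim^*(H)-\eps)^{\ctw(G)})$, even on subcubic bipartite graphs of large girth. Here $\ctw$ is the cutwidth and $\mim^*(H)$ measures induced matchings in $H$. Their proof builds a hierarchy of gadgets on top of two technical lemmas of Okrasa, Piecyk, and Rz\k{a}\.zewski.

We give a short proof of the full theorem that needs neither of these lemmas. It has a single gadget, a path that forbids a pair of colors on its ends. The gadget comes from an elementary fact: the conflict graph on the non-edges of a connected undecomposable bipartite graph has at most one non-trivial component. The lower bound for the feedback vertex set number is obtained on the way.
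\end{abstract}

\section{Introduction}

For most structural parameters of the input graph, the cost of solving $k$-\textsc{Coloring} grows with the number of colors. Statements of this kind are proved relative to the following hypotheses, which go back to Impagliazzo and Paturi~\cite{IP}. We use them in the same form as~\cite{PR}.

\begin{conjecture}[ETH]
For some $\delta_0\in(0,1)$, no algorithm decides $n$-variable \textsc{3-Sat} in time $2^{\delta_0 n}\cdot n^{\Oh(1)}$.
\end{conjecture}

\begin{conjecture}[SETH]
For no $\eps>0$ can satisfiability of CNF formulas with $n$ variables and $m$ clauses, of any length, be decided in time $(2-\eps)^n\cdot(n+m)^{\Oh(1)}$.
\end{conjecture}

Lokshtanov, Marx, and Saurabh~\cite{LMS} showed that, under the SETH, the best base of the exponent for $k$-\textsc{Coloring}, $k\ge3$, is $k$ when the parameter is the treewidth or the feedback vertex set number.\footnote{Greilhuber \emph{et al.}~\cite{GMOPRZ} point to recent preprints announcing a refutation of the ETH, and note that the SETH for unbounded clause length has not been refuted. Our reductions do not depend on the status of either hypothesis, and they accept clauses of any length.} Cutwidth is an exception: Jansen and Nederlof~\cite{JN} achieved a base that is independent of $k$.

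\paragraph{Graph homomorphisms.}
A $k$-coloring is a homomorphism to $K_k$. Replacing $K_k$ by any fixed graph $H$ gives the problem \homo{H} and its list version \lhom{H}. Feder, Hell, and Huang~\cite{FHH99,FHH03} proved that \lhom{H} is polynomial for \emph{bi-arc} graphs $H$ and NP-complete for all others. In the hard cases, Okrasa, Piecyk, and Rz\k{a}\.zewski~\cite{OPR} determined the optimal base $i^*(H)$ for treewidth. Piecyk and Rz\k{a}\.zewski~\cite{PR} then proved the three theorems below; the invariants are defined in Section~\ref{sec:prelim}.

\begin{theorem}[\cite{PR}]\label{thm:fvs}
Assume the SETH. If $H$ is a connected non-bi-arc graph and $\eps>0$, then \lhom{H} has no algorithm with running time $(i^*(H)-\eps)^{\fvs(G)}\cdot|V(G)|^{\Oh(1)}$.
\end{theorem}

Their main result concerns cutwidth. Let $\Cg$ consist of the bipartite graphs of maximum degree at most $3$ and girth at least $g$ in which any two vertices of degree $3$ are at distance at least $g$.

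\begin{theorem}[\cite{PR}]\label{thm:ctw}
There is a constant $0<\delta<1$ such that the following holds for every connected non-bi-arc graph $H$, every $g\geq1$, and every $\eps>0$. On graphs $G\in\Cg$, the problem \lhom{H} has
\begin{enumerate}[a)]
\item no algorithm with running time $(\mim^*(H)-\eps)^{\ctw(G)}\cdot|V(G)|^{\Oh(1)}$, assuming the SETH,
\item no algorithm with running time $\mim^*(H)^{\delta\cdot\ctw(G)}\cdot|V(G)|^{\Oh(1)}$, assuming the ETH.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{PR}]\label{thm:hom}
If $H$ is a connected non-bipartite projective core with at least three vertices, then both bounds of Theorem~\ref{thm:ctw} hold for \homo{H} on arbitrary graphs $G$.
\end{theorem}

Groenland \emph{et al.}~\cite{GMNPR} later strengthened Theorem~\ref{thm:hom}, using an asymptotic version of the induced matching number. Their intermediate result on lists concerns bipartite targets whose vertices are pairwise incomparable. The only proof of Theorem~\ref{thm:ctw} in full generality that we know of is the original one.

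That proof imports two lemmas from~\cite{OPR}. The first supplies a system of walks, in three cases: an induced $C_6$, an induced $C_8$, or a strongly incomparable triple. The second supplies the \emph{distinguisher} gadget, and it is where undecomposability is exploited. From these, NAND, OR, detector, assignment, and switching gadgets are built, each with control of degrees and distances. Two rounds of vertex splitting follow.

\paragraph{Our results.}
We prove Theorems~\ref{thm:fvs} and~\ref{thm:ctw} without using any lemma of~\cite{PR} or~\cite{OPR}, and without distinguishing types of obstructions in $H$. The only external input is the classical fact that a hard target has no conservative majority function (Theorem~\ref{thm:majority}). For completeness we also recall how Theorem~\ref{thm:hom} follows.

The main new step is Lemma~\ref{lem:connected}. Say that two non-edges of a bipartite graph \emph{conflict} if they are the two non-edges between the classes of an induced $2K_2$. We show in half a page that, in a connected undecomposable graph, all conflicts lie in one component. A tour of this component gives a path that forbids a chosen pair of colors on its ends. The hard instance is then a subdivision of an explicit subcubic graph, so its degrees, girth, and cutwidth can be read off directly.

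Several ingredients are borrowed. The grouping of variables and the clause paths come from~\cite{LMS}. Copying a color along an induced matching, and spreading a choice along a pendant path, come from~\cite{PR}. Permutable triples and Lemma~\ref{lem:triple} are due to Hell and Rafiey~\cite{HR}, whose argument we reproduce for bipartite graphs. The conflict graph goes back to Cogis~\cite{Cogis} and to Hell and Huang~\cite{HH}. Lemma~\ref{lem:connected} is modeled on Gallai's theorem about implication classes of prime graphs~\cite{Gallai}. Its closest relative is a theorem of Takaoka~\cite{Takaoka}, which ties the components of the conflict graph to ``buried subgraphs''. That theorem treats complements of circular-arc graphs, that is, the easy targets, and its proof uses their vertex orderings.

\section{Notation and preliminaries}\label{sec:prelim}

Logarithms are binary, and $N(v)$ is the neighborhood of $v$. Target graphs may have loops. An instance of \lhom{H} is a graph $G$ with lists $L(v)\subseteq V(H)$. A \emph{coloring} of it assigns to each vertex a \emph{color} from its list, so that adjacent vertices get adjacent colors. We write $(G,L)\to H$ if a coloring exists. A path with lists \emph{allows} a pair of colors if some coloring puts this pair on its ends.

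\subsection{Graph parameters}

The least number of vertices whose removal turns $G$ into a forest is $\fvs(G)$. A \emph{layout} is a linear order of $V(G)$. Its \emph{width} is the largest number of edges leaving a prefix, and $\ctw(G)$ is the least width of a layout.

Subdividing edges does not increase the width. Indeed, place the inner vertices of each new path between its ends, in their natural order. Then a path leaves a prefix at most once, and only if the original edge did.

\subsection{Hard instances of \texorpdfstring{\lhom{H}}{LHom(H)}}

The bipartite graph $H^*$ has two vertices $v',v''$ for each $v\in V(H)$, and $u'v''$ is an edge exactly when $uv\in E(H)$. A graph $H$ is \emph{bi-arc} if the complement of $H^*$ is a circular-arc graph. For bipartite $H$, this amounts to the complement of $H$ being circular-arc~\cite{FHH03}.

A \emph{conservative majority} on $H$ is a map $\mu\colon V(H)^3\to V(H)$ with three properties. It returns one of its arguments. It returns $a$ whenever two arguments equal $a$. Finally, $\mu(a_1,a_2,a_3)$ is adjacent to $\mu(b_1,b_2,b_3)$ whenever $a_ib_i\in E(H)$ for $i=1,2,3$.

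\begin{theorem}[Brewster \emph{et al.}~\cite{BFHHM}]\label{thm:majority}
A graph with a conservative majority is bi-arc.
\end{theorem}

For our purposes the NP-completeness theorem of~\cite{FHH99} would serve equally well. A conservative majority makes \lhom{H} polynomial~\cite{FV}, and each of our two hypotheses implies $\mathsf{P}\neq\mathsf{NP}$.

\subsection{Incomparable sets, decompositions, and main invariants}

Let $H$ be bipartite with classes $X$ and $Y$. A subset $S$ of one class is \emph{incomparable} if $N(a)\not\subseteq N(b)$ for all distinct $a,b\in S$. The largest size of such a set is $i(H)$, and the largest size of an induced matching is $\mim(H)$.

A \emph{decomposition} of $H$ is a partition $(D,N,R)$ of $V(H)$, with $R$ possibly empty, such that
\begin{itemize}
\item $N\neq\emptyset$, and $D$ has at least two vertices in one of the classes,
\item no edge joins $D$ and $R$,
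\item each vertex of $N$ is adjacent to all vertices of $D\cup N$ in the other class.
\end{itemize}
We call $H$ \emph{basic} if it is connected, bipartite, undecomposable, and not bi-arc.

\begin{definition}[\cite{OPR,PR}]
For a non-bi-arc graph $H$, the numbers $i^*(H)$ and $\mim^*(H)$ are the maxima of $i(H')$ and $\mim(H')$, respectively, over the basic induced subgraphs $H'$ of $H^*$.
\end{definition}

An instance with a bipartite target is \emph{aligned} if every list is a non-empty subset of one class, and adjacent vertices have lists in different classes. Its graph is then bipartite.

\begin{observation}\label{obs:lift}
Let $H'$ be a connected induced subgraph of $H^*$. Erasing the primes in the lists turns an aligned instance of \lhom{H'} into an equivalent instance of \lhom{H}.
\end{observation}

\begin{proof}
As $H'$ is connected, its classes lie in those of $H^*$. So erasing primes is injective on each list, and the colors on the ends of an edge have the form $u',v''$. They are adjacent exactly when $uv\in E(H)$.
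\end{proof}

Consider walks $a_0\dots a_\ell$ and $b_0\dots b_\ell$ that start in the same class, where $\ell\geq0$. The first \emph{avoids} the second if $a_0\ne b_0$ and $a_{i-1}b_i\notin E(H)$ for $1\le i\le\ell$.

\begin{definition}[Separation]
A vertex $a$ is \emph{separated} from a non-empty subset $B$ of its class if there are walks $W_b$ starting at $b$, one for each $b\in B$, which have a common last vertex and are all avoided by one walk starting at $a$. A \emph{permutable triple} is a set of three vertices in one class, each separated from the other two.
\end{definition}

Walks of length $0$ separate $a$ from $\{b\}$ whenever $a\neq b$. A vertex is never separated from a set containing it. If $|B|\geq2$, the walks have positive length, and the second vertex of $W_b$ lies in $N(b)\setminus N(a)$. Hence a permutable triple is incomparable.

\section{Parameter: the size of a minimum feedback vertex set}\label{sec:fvs}

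\subsection{Reduction for bipartite target graphs}

\paragraph{The gadget.}
The reduction rests on two lemmas, both proved in Section~\ref{sec:gadget}.

\begin{lemma}[Hell, Rafiey~\cite{HR}]\label{lem:triple}
Every basic graph has a permutable triple.
\end{lemma}

In particular, a basic graph $H$ has two incomparable vertices, so $i(H)\geq2$ and $\mim(H)\geq2$.

A \emph{port} is a triple $(S,a,B)$ in which $S$ is incomparable, $a\in S$, $B\subseteq S$, and $a$ is separated from $B$. We call the colors in $B$ \emph{safe}.

\begin{lemma}[Exclusion path]\label{lem:path}
Let $H$ be basic, let $g\geq1$, and let $(S,a,B)$ and $(S',a',B')$ be ports. There is an aligned path of length at least $g$, whose ends have lists $S$ and $S'$, which
\begin{enumerate}[({E}1)]
\item does not allow $(a,a')$,
\item allows every pair in $(B\times S')\cup(S\times B')$.
\end{enumerate}
\end{lemma}

\paragraph{Reduction.}
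Fix a basic graph $H$, a permutable triple $\{\alpha,\beta,\gamma\}$, an incomparable set $S$ of size $k\geq2$, and integers $p,g\geq1$. Let $\phi$ be a CNF formula with $n$ variables and $m$ clauses, none of them empty. Put $r:=\lfloor p\log k\rfloor$ and $t:=\lceil n/r\rceil$. Since $r\geq p$ and $2^r\le k^p<2^{r+1}$, we have
\begin{equation}\label{eq:count}
k^{tp}\le 2^{(r+1)(n/r+1)}=\Oh\big(2^{(1+1/p)n}\big).
\end{equation}

\begin{lemma}\label{lem:fvs}
In polynomial time one can construct an aligned instance $(G,L)$ with $\fvs(G)\le tp$, such that $(G,L)\to H$ if and only if $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Split the variables into $t$ groups of size at most $r$. Give each group $p$ \emph{variable vertices} with list $S$, and encode the truth assignments of the group by distinct colorings of these vertices. An \emph{option} for a clause is a coloring of the vertices of one group that encodes an assignment making some literal of the clause true. Thus $\phi$ is satisfiable if and only if some coloring of all $tp$ variable vertices extends an option for every clause.

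We first build a \emph{skeleton}, a graph with lists in which each edge carries a forbidden pair of colors. Consider a clause with options $f_1,\dots,f_d$, and repeat an option if necessary so that $d\geq2$.
\begin{itemize}
\item Add a \emph{clause path} $z_1\dots z_d$. The list of $z_1$ is $\{\alpha,\gamma\}$, that of $z_d$ is $\{\beta,\gamma\}$, and the others are $\{\alpha,\beta,\gamma\}$. Each edge $z_jz_{j+1}$ forbids $(\alpha,\beta)$.
\item For each $j$, add a \emph{pendant path} $u_0u_1\dots u_h$, where $u_0=z_j$ and $h=p(k-1)$. Its new vertices have list $\{\alpha,\gamma\}$. Each edge $u_{i-1}u_i$ forbids $(\gamma,\alpha)$.
\item There are $h$ pairs $(x,a)$ with $x$ in the domain of $f_j$ and $a\in S\setminus\{f_j(x)\}$. For the $i$-th of them, add a \emph{test edge} $u_ix$ that forbids $(\gamma,a)$.
\end{itemize}
To obtain $(G,L)$, replace every edge of the skeleton by an exclusion path of length at least $g$. At the end $x$ of a test edge as above, use the port $(S,a,\{f_j(x)\})$. At any other end, with list $T$ and forbidden color $c$, use $(T,c,T\setminus\{c\})$. This is a port because $\{\alpha,\beta,\gamma\}$ is permutable.

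There are finitely many ports, and each clause has at most $tk^p$ options, so the construction takes polynomial time. Deleting the variable vertices leaves a forest.

Suppose that $(G,L)$ has a coloring. By (E1), no edge of the skeleton receives its forbidden pair. A clause path without $\gamma$ would start with $\alpha$ and end with $\beta$, and so would contain $(\alpha,\beta)$. Hence some $z_j$ has color $\gamma$, and then so does its whole pendant path. The test edges now force the variable vertices to agree with $f_j$. This holds for every clause, so $\phi$ is satisfiable.

Conversely, take a coloring of the variable vertices that extends an option for every clause. For each clause choose such an option $f_j$. Give color $\gamma$ to $z_j$ and its pendant path, color $\beta$ to $z_{j+1},\dots,z_d$, and color $\alpha$ to all other skeleton vertices added for the clause. No edge of a clause path or pendant path receives its forbidden pair, so each has an end with a safe color. A test edge $u_ix$ has the safe color $f_j(x)$ on $x$ if it belongs to the chosen option, and the safe color $\alpha$ on $u_i$ otherwise. By (E2), the colors extend to all of $G$.
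\end{proof}

\subsection{Lower bound for general target graphs}

\begin{proof}[Proof of Theorem~\ref{thm:fvs}]
Choose a basic induced subgraph $H'$ of $H^*$ with an incomparable set $S$ of size $k=i^*(H)$. We may assume $\eps<1$, so $k-\eps=k^\lambda$ with $0<\lambda<1$. Choose $p$ with $\lambda(1+1/p)<1$. Apply Lemma~\ref{lem:fvs} to $H'$, and then Observation~\ref{obs:lift}. By~\eqref{eq:count}, an algorithm as in the statement would decide $\phi$ in time $2^{\lambda(1+1/p)n}\cdot(n+m)^{\Oh(1)}$, contrary to the SETH.
\end{proof}

\section{Parameter: cutwidth}\label{sec:ctw}

\subsection{Reduction for \texorpdfstring{\lhom{H}}{LHom(H)}, bipartite target graphs}

We keep the setting of Lemma~\ref{lem:fvs}, but now $S$ is one side of an induced matching of size $k$. Such a set is incomparable. Let $\overline S$ be the other side.

\begin{lemma}\label{lem:ctw}
In polynomial time one can construct an aligned instance $(G,L)$ with $G\in\Cg$ and a layout of $G$ of width at most $tp+3$, such that $(G,L)\to H$ if and only if $\phi$ is satisfiable.
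\end{lemma}

\begin{proof}
Start from the skeleton of Lemma~\ref{lem:fvs}. Give each test edge $ux$ its own copy $x_u$ of the variable vertex $x$, and discard the originals. Order the vertices clause by clause and, within a clause, option by option. The vertices of the $j$-th option come in the order
\[
z_j,\ u_1,\ x_{u_1},\ u_2,\ x_{u_2},\ \dots,\ u_h,\ x_{u_h}.
\]
For each $x$, join its consecutive copies in this order by edges, called \emph{wires}.

The new skeleton has maximum degree at most $3$. Any prefix of the order is left by at most one edge of a clause path, one edge of a pendant path, one test edge, and one wire for each $x$. So the width is at most $tp+3$.

Replace each wire by a path of length $2g$ with lists $S,\overline S,S,\dots,\overline S,S$, and the other edges by the same exclusion paths as before. As the matching is induced, a wire allows exactly the pairs $(s,s)$ with $s\in S$. Thus the copies of $x$ behave as a single vertex, and the instance is equivalent to that of Lemma~\ref{lem:fvs}.

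The instance is aligned, so $G$ is bipartite. It arises from a subcubic graph by replacing every edge with a path of length at least $g$. Hence $G\in\Cg$, and the layout extends to $G$ with no increase in width.
\end{proof}

\subsection{Lower bounds for \texorpdfstring{\lhom{H}}{LHom(H)}, general target graphs}

\begin{proof}[Proof of Theorem~\ref{thm:ctw}]
Choose a basic induced subgraph $H'$ of $H^*$ with an induced matching of size $k=\mim^*(H)$. Suppose that \lhom{H} can be solved on $\Cg$ in time $k^{\lambda\cdot\ctw(G)}\cdot|V(G)|^{\Oh(1)}$, where $0<\lambda<1$. Apply Lemma~\ref{lem:ctw} to $H'$, and then Observation~\ref{obs:lift}. By~\eqref{eq:count}, for every fixed $p$ we can decide $\phi$ in time
\[
k^{\lambda(tp+3)}\cdot(n+m)^{\Oh(1)}\le 2^{\lambda(1+1/p)n}\cdot(n+m)^{\Oh(1)}.
\]
For a), assume $\eps<1$, take $\lambda=\log_k(k-\eps)$, and choose $p$ with $\lambda(1+1/p)<1$. This contradicts the SETH. For b), put $\delta:=\delta_0/2$, which depends on neither $H$ nor $g$, and take $\lambda=\delta$ and $p=1$. A 3-CNF formula has $\Oh(n^3)$ distinct clauses, so this contradicts the ETH.
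\end{proof}

\subsection{Lower bounds for \texorpdfstring{\homo{H}}{Hom(H)}}

A graph is a \emph{core} if all its endomorphisms are automorphisms. In a core, $N(a)\subseteq N(b)$ implies $a=b$, since otherwise $a$ could be mapped onto $b$. The graph $H^q$ has vertex set $V(H)^q$, and two tuples are adjacent if they are adjacent in every coordinate. Write $\hat c=(c,\dots,c)$. The graph $H$ is \emph{projective} if, for all $q\geq2$, every homomorphism $H^q\to H$ that sends each $\hat c$ to $c$ is a projection. The argument below is that of~\cite{PR}, with the list gadget of Larose and Tardif~\cite{LT} written out.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
The graph $H$ is loopless and non-bipartite, so it is not bi-arc~\cite{FHH03}. Take the instance $(G,L)$ of \lhom{H} and its layout from the previous proof, and let $q=|V(H)|$. For each $v\in V(G)$ add a copy $F_v$ of $H^q$, and identify $v$ with a tuple whose set of entries is $L(v)$. For $v,w$ consecutive in the layout, join $\hat c\in F_v$ to $\hat d\in F_w$ whenever $cd\in E(H)$. A coloring of $(G,L)$ extends to the new graph by projections.

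Conversely, a homomorphism $\psi$ of the new graph to $H$ gives, on each $F_v$, an automorphism $\sigma_v\colon c\mapsto\psi(\hat c)$ of $H$. For consecutive $v,w$ we have $N(\sigma_w(c))\subseteq N(\sigma_v(c))$, so $\sigma_v=\sigma_w$. After composing $\psi$ with the inverse of this common automorphism, it is a projection on each $F_v$. It therefore respects the lists.

Replacing each $v$ in the layout by the vertices of $F_v$ increases the width by a constant depending only on $H$. So the calculation in the previous proof still applies.
\end{proof}

\section{Construction of the gadget}\label{sec:gadget}

Throughout this section $H$ is bipartite, with classes $X,Y$ and edge set $E$.

\subsection{The permutable triple}

\begin{proof}[Proof of Lemma~\ref{lem:triple}]
Suppose there is no permutable triple. We construct a conservative majority, contradicting Theorem~\ref{thm:majority}.

Let $\mathbf a=(a_1,a_2,a_3)$. If all entries lie in one class, call an index $i$ \emph{central} when $a_i$ is not separated from $\{a_j: j\neq i\}$. Otherwise, the central indices are the two whose entries share a class. A central index always exists, and if exactly two entries are equal, then theirs are the only central indices. Define $\mu(\mathbf a):=a_i$ for the least central $i$. Only preservation of edges needs checking.

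Let $\mathbf a,\mathbf b$ be adjacent in every coordinate, with least central indices $i$ and $j$, respectively. Suppose $a_ib_j\notin E$. Then $i\neq j$, so each of the two tuples lies within one class. Let $h$ be the third index. If $a_hb_j\in E$, then the walk $a_ib_i$ avoids both $a_jb_j$ and $a_hb_j$, although $i$ is central for $\mathbf a$. Hence $a_hb_j\notin E$, and symmetrically $a_ib_h\notin E$.

Now $a_ib_i$ avoids $a_jb_j$ and $a_hb_h$. If some walks separated $b_i$ from $\{b_j,b_h\}$, then prefixing these three edges would separate $a_i$ from $\{a_j,a_h\}$. So $i$ is central for $\mathbf b$, which gives $j\le i$. Symmetrically $i\le j$, a contradiction.
\end{proof}

\subsection{The conflict graph}

A \emph{non-edge} is an unordered pair of non-adjacent vertices from different classes. Non-edges $xy$ and $x'y'$, where $x,x'\in X$, \emph{conflict} if $xy',x'y\in E$. The \emph{conflict graph} $\Gamma$ has the non-edges as vertices and the conflicts as edges. A component is \emph{non-trivial} if it contains a conflict.

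\begin{lemma}\label{lem:connected}
If $H$ is connected and undecomposable, then $\Gamma$ has at most one non-trivial component, and the non-edges in such a component cover $V(H)$.
\end{lemma}

\begin{proof}
The letters $x,u$ denote vertices of $X$, and $y,v$ denote vertices of $Y$. Let $K$ be any non-trivial component. We repeatedly use the following fact, and its version with the classes exchanged.
\begin{quote}
$(*)$\quad If $xy\in K$ conflicts with $x'y'$, and $xv$ is a non-edge outside $K$, then $x'v$ is a non-edge.
\end{quote}
Indeed, otherwise $xv$ would conflict with $x'y'\in K$.

\begin{claim}\label{cl:cover}
The set $D$ of vertices covered by $K$ is $V(H)$.
\end{claim}
\begin{claimproof}
Let $N$ be the set of vertices outside $D$ with a neighbor in $D$. By $(*)$ and the connectivity of $K$, a vertex outside $D$ is adjacent to all or to none of the vertices of $D$ in the other class. For vertices of $N$ the former holds. So a non-edge inside $N$ would conflict with every member of $K$, and its ends would lie in $D$. Thus $N$ contains no non-edge. Also $|D\cap X|\geq2$. As $(D,N,V(H)\setminus(D\cup N))$ is not a decomposition, $N$ is empty. The claim follows because $H$ is connected.
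\end{claimproof}

\begin{claim}\label{cl:edge}
If $xy\in K$ and $uv\in E$, then $xv$ and $uy$ are not both non-edges outside $K$.
\end{claim}
\begin{claimproof}
Suppose they are, and let $x'y'$ conflict with $xy$. By $(*)$, both $x'v$ and $uy'$ are non-edges. They conflict with $uy$ and $xv$, respectively, so they lie outside $K$. Thus the assumption passes from $xy$ to $x'y'$, and hence to every member of $K$. By Claim~\ref{cl:cover}, $v$ has no neighbor, although $uv\in E$.
\end{claimproof}

Suppose now that $K'\neq K$ is another non-trivial component. Take $xv\in K'$ and, by Claim~\ref{cl:cover}, some $xy\in K$. Let $x'y'$ conflict with $xy$. By $(*)$, $x'v$ is a non-edge. Apply Claim~\ref{cl:edge} to the component $K'$, its member $xv$, and the edge $x'y$. Since $xy$ is a non-edge outside $K'$, we get $x'v\in K'$. Thus the property ``$xv\in K'$'' passes from $xy$ to every member of $K$. By Claim~\ref{cl:cover}, $v$ has no neighbor, which contradicts the connectivity of $H$.
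\end{proof}

Walks in $\Gamma$ describe avoiding walks in $H$. If $a_0\dots a_\ell$ avoids $b_0\dots b_\ell$ and $\ell\geq1$, then
\[
a_0b_1,\ a_1b_2,\ \dots,\ a_{\ell-1}b_\ell
\]
is a walk in $\Gamma$, which we call their \emph{trace}. Conversely, along any walk in $\Gamma$ the two ends of the non-edge move along two walks in $H$, changing class at each step. The definition of a conflict also gives the following.
\begin{quote}
$(**)$\quad If $a,b$ are in one class, $a'\in N(a)\setminus N(b)$, and $b'\in N(b)\setminus N(a)$, then $ab'$ conflicts with $a'b$.
\end{quote}

\begin{lemma}\label{lem:odd}
If $H$ has a permutable triple $Z=\{\alpha,\beta,\gamma\}$, then $\Gamma$ is not bipartite.
\end{lemma}

\begin{proof}
For each $a\in Z$ fix walks separating $a$ from $Z\setminus\{a\}=\{b,c\}$. They give two traces, which have equal length and the same last member. So their first members, which we call $e_{ab}$ and $e_{ac}$, are joined by an even walk. By $(**)$, $e_{ab}$ conflicts with $e_{ba}$. Hence
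\[
e_{\alpha\beta},\ e_{\alpha\gamma},\ e_{\gamma\alpha},\ e_{\gamma\beta},\ e_{\beta\gamma},\ e_{\beta\alpha},\ e_{\alpha\beta}
\]
are linked alternately by three even walks and three conflicts. This is a closed walk of odd length.
\end{proof}

\subsection{The exclusion path}

We first build one half of the path. It is a stronger form of the distinguisher of~\cite{OPR}: here one fixed output color is compatible with \emph{every} input color.

\begin{lemma}\label{lem:half}
Let $H$ be basic, let $g\geq1$, let $(S,a,B)$ be a port, and let $\{c,d\}$ be an incomparable pair. There is an aligned path of length at least $g$, whose ends have lists $S$ and $\{c,d\}$, which allows all pairs in $S\times\{c\}$ and in $B\times\{d\}$, but not $(a,d)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:triple}, \ref{lem:connected}, and~\ref{lem:odd}, the graph $\Gamma$ has exactly one non-trivial component $K$, which is non-bipartite and covers $V(H)$.

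\paragraph{Step I. The walk.}
Take walks separating $a$ from $B$. Let $a_0\dots a_\ell$ be the one starting at $a$, and let $q$ be the common last vertex of the others. We may assume $\ell\geq1$: otherwise $B=\{b\}$, and we use edges $aa'$ and $bb'$ as in $(**)$. Pick $c'\in N(c)\setminus N(d)$. As $S$ and $\{c,d\}$ are incomparable, $(**)$ shows that $K$ contains $c'd$ and the first member of each trace. So it also contains their last member $a_{\ell-1}q$.

Since $K$ is connected and non-bipartite, it has a walk from $a_{\ell-1}q$ to $c'd$, of length at least $g$, that visits every member of $K$ at both an even and an odd step. We can also prescribe the parity of its length. Choose it so that the end starting at $a_{\ell-1}$ arrives at $c'$, and the end starting at $q$ arrives at $d$.

Let $W=w_0\dots w_M$ follow $a_0\dots a_{\ell-1}$, continue along the route of the first end to $c'$, and finish with a step to $c$. Then $W$ visits every vertex of $H$. For each $b\in B$, it avoids the walk that goes from $b$ to $q$ and continues along the route of the second end to $d$.

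\paragraph{Step II. The lists.}
Take a path $v_0\dots v_M$ with $L(v_0)=S$ and $L(v_M)=\{c,d\}$. For $0<i<M$, let $L(v_i)$ consist of $w_i$ and all vertices in its class that are not adjacent to $w_{i-1}$.

For each $i\geq1$, the only neighbor of $w_{i-1}$ in $L(v_i)$ is $w_i$. So color $a$ on $v_0$ forces the coloring $W$. Thus $(a,c)$ is allowed and $(a,d)$ is not. The walks from $B$ to $d$ that $W$ avoids are colorings, so all pairs in $B\times\{d\}$ are allowed.

Finally, let $s\in S\setminus\{a\}$. We let $s$ wait on an edge until $W$ comes by. Pick $s'\in N(s)\setminus N(a)$, and put $s_i=s$ for even $i$ and $s_i=s'$ for odd $i$. Let $j\geq1$ be least with $s_{j-1}w_j\in E$. It exists because $W$ visits $s$, necessarily at a positive even step. Then
\[
s_0\ \dots\ s_{j-1}\ w_j\ \dots\ w_M
\]
is a walk from $s$ to $c$. It respects the lists provided that $s_iw_{i-1}\notin E$ for $1\le i<j$. For $i=1$ this is the choice of $s'$. For $i\geq2$ it follows from $s_i=s_{i-2}$ and the minimality of $j$.
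\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Let $\alpha,\beta$ be two vertices of a permutable triple. Apply Lemma~\ref{lem:half} to $(S,a,B)$ with $(c,d)=(\alpha,\beta)$, and to $(S',a',B')$ with $(c,d)=(\beta,\alpha)$. Identify the last vertices of the two paths into a vertex $y$. Color $a$ on the first end forces $\alpha$ on $y$, while color $a'$ on the second end forces $\beta$. This gives (E1). Pairs in $B\times S'$ extend with $\beta$ on $y$, and pairs in $S\times B'$ extend with $\alpha$ on $y$. This gives (E2).
\end{proof}

\section{Conclusion}

\subsection{Comparison of parameters}

The two reductions differ only in how a variable vertex is shared between its tests. Identifying the copies works for any incomparable set and gives the base $i^*(H)$. Joining them by wires uses an induced matching and gives $\mim^*(H)$.

The same argument also reproves the lower bound of~\cite{OPR} for pathwidth. In Lemma~\ref{lem:fvs}, the forest left after deleting the variable vertices has cutwidth at most $3$, by the layout of Lemma~\ref{lem:ctw} without wires. Pathwidth never exceeds cutwidth, so that instance has pathwidth at most $tp+3$. Hence Theorem~\ref{thm:fvs} holds with pathwidth in place of $\fvs$.

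\subsection{Further research directions}

We have not addressed the optimal base for cutwidth, which is studied in~\cite{GMNPR}. Another natural question is whether Lemma~\ref{lem:connected} has an analogue for digraphs. Permutable triples are available there~\cite{HR}, so such an analogue could indicate the right notion of decomposition for directed targets.

\end{document}
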